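# Exact Renormalization and Thermodynamics of the Marginally Relevant Operator in $z=d_s$ Lifshitz Holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Einstein gravity coupled to a massive vector when the dynamical exponent equals the number of spatial dimensions, for any $z=d_s\geq2$. We classify the black branes in the presence of the marginally relevant operator. One local, cutoff-independent counterterm renormalizes the action on all of them, and the result takes a closed form valid at every temperature. For $z=2$ we prove that $\tfrac12<d\mathcal P/d\mathcal E<1$ throughout, so the free energy crosses over from $T^3$ to $T^2\log^4T$ without a phase transition. There is no transition for $z=3$ either, whereas a first-order transition occurs for all sufficiently large $z$. All arguments are analytic.

## 1 Introduction

Gauge/gravity duality has been extended to theories that are invariant under $\mathbf x\to\lambda\mathbf x$, $t\to\lambda^zt$ [1]. The simplest bulk model is Einstein gravity with a massive vector [2]. When $z$ equals the number $d_s$ of spatial dimensions, the vector is dual to a marginally relevant operator. This operator generates a scale $\Lambda$ and puts logarithms in the leading asymptotics of the metric [3, 4]. It also produces infinitely many divergences in the on-shell action.

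Two treatments of these divergences are available. Cheng, Hartnoll and Keeler [4], and Park and Mann [5] in general dimension, used counterterms whose coefficients are series in the logarithm of the cutoff. They then studied the regime $T\gg\Lambda^z$ numerically. Holsheimer [6], building on [7], removed the cutoff dependence for $z=2$ by solving the Hamilton–Jacobi (HJ) equation as a series in $A^2+1$. His counterterm is a formal series, however, and his renormalized action describes only states with $\mathcal E+\mathcal P=0$, which excludes every black brane. He left the AdS-to-Lifshitz crossover of the free energy as an open problem. General asymptotic algorithms for Lifshitz holography are given in [8, 9], and the flows of the model have been surveyed numerically in [1, 10, 11].

In this note we treat all static, translation- and rotation-invariant states with the operator switched on, for every $z=d_s\geq2$. We replace the formal series by a function, prove that it renormalizes the action, and obtain the closed form (4.5) at arbitrary temperature. We then use this to settle the crossover problem. Taking an exact HJ solution as the counterterm is an idea from dilaton gravity [12, 13, 14]. Carrying it out here requires global control of the solutions, which has so far come from numerics.

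Section 2 casts the field equations as a dynamical system, and Section 3 classifies its solutions. Holographic renormalization is the subject of Section 4, and the equation of state that of Section 5. Two appendices contain some elementary inequalities and the limits of low and high temperature.

## 2 The Massive-Vector Model at $z=d_s$

We write $n=z=d_s$ and set both $16\pi G$ and the Lifshitz radius to one. The action is
$$
I=\int d^{n+2}x\sqrt g\left(R+V-\tfrac14F^2-\tfrac{n^2}2A^2\right)+2\int d^{n+1}x\sqrt\gamma\,K,\qquad V=n(3n-1).\tag{2.1}
$$
Our Ansatz is
$$
ds^2=dr^2-N(r)^2dt^2+a(r)^2d\mathbf x^2,\qquad A=N\phi\,dt,\qquad \alpha\equiv A^2=-\phi^2 .
$$
Let $\mathbf u=(u,v,E)=\big(N'/N,\ a'/a,\ (N\phi)'/N\big)$, and define
$$
B(\mathbf u,\tilde{\mathbf u})=n(u\tilde v+\tilde uv)+n(n-1)v\tilde v+\tfrac12E\tilde E .
$$
The reduced Lagrangian and the Hamiltonian constraint are
$$
\mathcal L=Na^n\left[B(\mathbf u,\mathbf u)+V+\tfrac{n^2}2\phi^2\right],\qquad B(\mathbf u,\mathbf u)=V+\tfrac{n^2}2\phi^2 .\tag{2.2}
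$$
The momenta conjugate to $\log N$, $\log a$ and $\phi$ are
$$
\pi_N=Na^n(2nv+\phi E),\qquad \pi_a=n(\pi_N+Q),\qquad \pi_\phi=Na^nE,
$$
where $Q=Na^n(2u-2v-\phi E)$ is the radially conserved charge of [15, 4]. The field equations are $\pi_N'=\mathcal L$, $Q'=0$ and $E'=n^2\phi-nvE$. With the constraint, the first of these becomes
$$
v'=v(u-v)-\tfrac n2\phi^2 .\tag{2.3}
$$
It follows that $v/N$ is non-increasing. A solution that expands at large $r$ therefore expands everywhere, and $v/N$ is positive at its horizon.

### 2.1 Phase space

We may thus use $\tau=n\log a$ as the radial coordinate, and we denote $\tau$-derivatives by a dot. Put
$$
k=\frac{n-1}{2n}\in\left[\tfrac14,\tfrac12\right),\quad \phi=2\sqrt k\,vX,\quad E=2n\sqrt k\,Y,\quad w=v^2,\quad N=av\,e^\sigma,\quad Q=2n\,a^{n+1}e^\sigma\kappa .
$$
For $n=2$ these variables are close to those of [3]. With the abbreviations
$$
p=1+k-kY^2,\qquad q=1-k+kX^2,\qquad b=1-k+kX(2Y-X),\qquad H=\frac{2pX-Y}w,
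$$
the field equations become
$$
\dot Y=X-Y,\qquad \dot X=X-H,\qquad \dot w=2p-2qw,\tag{2.4}
$$
$$
\kappa=p-wb,\qquad \dot\kappa=-2q\kappa,\qquad \dot\sigma=2kX^2 .\tag{2.5}
$$
We will need the identities $q-b=2kX\dot Y$ and $\dot b=2kH\dot Y$. The Lifshitz point is $(X,Y,w)=(1,1,1)$, and AdS is $X=Y=\kappa=0$.

A second useful set of variables is
$$
x=p-1,\qquad y=kY^2=k-x,\qquad S=\dot Y/Y,\qquad \Theta=2x^2-\kappa .
$$
In terms of these, $b=1-x-yS^2$ and
$$
\dot x=-2yS,\qquad wb\,(\dot S+S^2)=\Theta-2pbS+(1+2x)\,yS^2 .\tag{2.6}
$$

**Horizons.** At a regular horizon $N\simeq2\pi T(r-r_h)$, while $v$ and $\phi$ vanish linearly. Hence
$$
w_h=0,\qquad X_h=\frac{Y_h}{2p_h},\qquad \kappa_h=p_h>0,\qquad Q=Ts,\tag{2.7}
$$
where $s=4\pi e^{\tau_h}$ is the entropy density. After multiplying the vector field (2.4) by $w$, the points (2.7) form a line of fixed points with transverse eigenvalues $\pm2p_h$. Each has a one-dimensional unstable manifold. There is thus one solution for each $Y_h$, and it is analytic in $Y_h$, $k$ and $\rho\equiv\tau-\tau_h$. The value $Y_h=0$ gives AdS–Schwarzschild. Using $A\to-A$ we take $Y_h>0$, and then $X$ and $Y$ stay positive.

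**Asymptotics.** At the Lifshitz point the linearized equations are $\dot x=-2kS$, $\dot S=-2S-\kappa$, $\dot\kappa=-2\kappa$, with eigenvalues $0,-2,-2$. We use a theorem of Takens [16]. Suppose the hyperbolic eigenvalues obey no relation $\sum m_j\lambda_j=\lambda_i$ or $\sum m_j\lambda_j=0$ with integers $m_j\geq0$ and $\sum m_j\geq2$. Then there are local coordinates, of any finite smoothness, in which the center variables decouple and the other variables obey linear equations.

The condition holds here, so we have coordinates $(\chi,\zeta)\in\mathbb R\times\mathbb R^2$ with
$$
\dot\chi=f(\chi),\qquad \dot\zeta=\mathsf A(\chi)\,\zeta ,\tag{2.8}
$$
where both eigenvalues of $\mathsf A(0)$ are $-2$. On $\zeta=0$ we choose $\chi=x$. There $\kappa$ and $S-x^2$ are $O(x^3)$, so that $f=-2k\chi^2+O(\chi^3)$.

We call a quantity *fast* if it is $O(e^{-(2-\epsilon)\tau})$ for every $\epsilon>0$. Orbits with $\chi=0$ approach the fixed point fast and describe the undeformed theory. Orbits with $\chi<0$ move away from it. Orbits with $\chi>0$ have fast $\zeta$ and
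$$
x=\frac1{2k\tau}+O\!\left(\frac{\log\tau}{\tau^2}\right),\qquad \sigma=2k\tau-\frac1k\log\tau+\text{const}+o(1).\tag{2.9}
$$
These are the solutions with the marginally relevant operator switched on. We call them *deformed*.

**Sources.** Rescaling $\mathbf x$ and $t$ shifts $\tau$ and $\sigma$ by constants. By (2.8), a unique such rescaling makes one deformed solution agree with another up to fast terms: one matches $\chi(\tau)$ and then the constant in $\sigma$. We normalize every deformed solution in this way against the ground state constructed below. This fixes the boundary metric and sets $\Lambda=1$.

Along a normalized family only $\zeta$ varies. The variations of $X,Y,w,\sigma$ at fixed $\tau$ are therefore fast as well, locally uniformly in the parameter.

## 3 Flows and Black Branes

### 3.1 The ground state

Consider the region
$$
\mathcal R:\qquad 0<x<k,\qquad 0<S<\tfrac32x^2,\qquad 0\leq\kappa<2x^2 .
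$$
In it $b\geq1-k$, $1\leq wb\leq\frac32$ and $xy\leq\frac1{16}$. No orbit can leave $\mathcal R$, for the following reasons.

- We have $-3kx^2<\dot x<0$, so $x$ stays in $(0,k)$.
- The ratio $\kappa/x^2$ cannot grow, since its logarithmic rate of change is $-2q+4yS/x<-1+6xy<0$.
- At $S=0$ we have $wb\dot S=\Theta>0$.
- At $S=\frac32x^2$ the flow points inward, as shown in Appendix A.

If $x$ had a positive limit, (2.6) would keep $S$ away from zero, and $y$ would grow without bound. So every orbit in $\mathcal R$ tends to the Lifshitz point. It is deformed, because $\dot x>-3kx^2$ rules out fast decay.

The AdS point is a saddle. Its eigenvalues are $-2(1-k)$ and the two roots $S_\pm$ of
$$
S^2+2(1-k)S=\frac{2k^2}{1+k}.
$$
Only $S_+$ is positive, and $S_+<k^2/(1-k^2)<\frac32k^2$. The unstable manifold has $\kappa=0$ and therefore enters $\mathcal R$. This proves that the Lifshitz-to-AdS flow exists and is unique up to rescalings and the sign of $A$. We call it the ground state and label it by a subscript $0$.

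### 3.2 Three types of black brane

Suppose first that $p_h>\frac12$, so that $S_h<0$. While $S<0$ we have $0<X<Y\leq Y_h$, $b>1-k$ and $0<w<p/b$, so the solution persists. Equation (2.6) gives
$$
wb\,\dot S\ \geq\ \Theta+b\,(2p-w)\,|S|,\qquad 2p-w>p\,\frac{1-2k}{1-k}>0 .\tag{3.1}
$$
At a first zero of $S$ we must have $\Theta\geq0$. Equality is impossible, since $\dot\Theta=2q\kappa>0$ would then make the zero a strict minimum of $S$. Thus $\Theta>0$ there, and in particular $Y\neq1$. Three cases remain.

**(a) $S$ first vanishes at $Y<1$.** The orbit enters $\mathcal R$, so it is deformed.

**(b) $S$ first vanishes at $Y>1$.** Now $x<0$, and $\dot\Theta=-8xyS+2q\kappa$ is positive as long as $S\geq0$. Hence $S$ cannot return to zero, and the orbit never approaches the Lifshitz point. Horizons with $p_h\leq\frac12$ also belong here, because they have $Y_h>1$, $S_h\geq0$ and $\Theta_h=(2p_h-1)(p_h-2)\geq0$. (For $p_h=\frac12$, equation (A.1) gives $\ddot Y_h=Y_h/2>0$.)

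**(c) $S$ stays negative.** Then $x$ converges and $\kappa\to0$. By (3.1), $x\to0$ and $S\to0$. The orbit reaches the Lifshitz point from $Y>1$, so it has $\chi=0$.

The values of $Y_h$ of type (a) form an open set, characterized by $Y<1$ somewhere. This set contains $(0,1]$. The values of type (b) also form an open set, characterized by $Y>1$ and $\dot Y>0$ at some common point.

### 3.3 Varying the horizon

To see how the three types are arranged, we linearize (2.4). Using $(Xw)^{\displaystyle\cdot}=wX+Y-2qwX$, one finds that
$$
\omega\equiv\delta w+4kXw\,\delta Y\qquad\text{obeys}\qquad\dot\omega=-2q\,\omega .
$$
So $\omega/\kappa$ is constant. The first two equations of (2.4) combine into $w\ddot Y+2p\dot Y=(w+1-2p)Y$, whose variation is
$$
L\,\delta Y=H\omega,\qquad L\equiv w\partial_\rho^2+2p\,\partial_\rho-(M+w-2p),\qquad M\equiv1+8kX(Y-pX).
$$
Let $J=\partial Y/\partial Y_h$ at fixed $\rho$. This variation has $\omega=0$ at the horizon, and hence everywhere. A radial translation has $\omega=2\kappa$. Therefore
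$$
LJ=0,\qquad L\dot Y=2H\kappa .\tag{3.2}
$$
In Appendix A we show that orbits of types (a) and (c) satisfy
$$
M\geq\mu\equiv1-\frac{2k^2}{1-k}>0,\qquad H>\tfrac12X .\tag{3.3}
$$
In terms of $Z=J+\dot J$, the equation $LJ=0$ reads
$$
w\dot Z+(2p-w)Z=MJ .\tag{3.4}
$$
At the horizon $J=1$ and $Z>0$. While $Z>0$ the product $e^\rho J$ increases, and then (3.4) forbids a first zero of $Z$. We conclude that
$$
J\geq e^{-\rho}.\tag{3.5}
$$
In particular, $J$ is positive and is not fast.

On an orbit of type (c), equation (2.8) gives $J=-\frac1{2k}\,\partial\chi/\partial Y_h+\text{fast}$, where the first term is constant. By (3.5), $\partial\chi/\partial Y_h<0$. Slightly smaller values of $Y_h$ thus have $\chi>0$ and are of type (a). Slightly larger values have $\chi<0$, so they reach $x<0$ with $S\simeq x^2>0$ and are of type (b).

By connectedness there is at least one value of type (c), and we have just seen that such values are isolated. An interval between two consecutive ones would begin with type (b) and end with type (a), which openness forbids. There is thus exactly one such value $Y_c$, and $Y_c>1$:
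$$
\boxed{\ \text{the deformed black branes are exactly those with } 0<Y_h<Y_c\ }\tag{3.6}
$$
The endpoint $Y_c$ is the undeformed Lifshitz brane, found numerically for $n=2$ in [3]. Its existence and uniqueness follow as a by-product.

Now normalize the family (3.6) and put $\theta=d\tau_h/dY_h$. The variation of $Y$ at fixed $\tau$ is $J-\theta\dot Y$, and it is fast. Since $\dot Y>0$ at large $\tau$, (3.5) forces $\theta>0$. Appendix B shows that $\tau_h\to\mp\infty$ at the two ends of the family. So at fixed sources there is exactly one black brane for each entropy density $s>0$.

## 4 Holographic Renormalization

### 4.1 An exact covariant counterterm

We first check that $\phi$ is a good coordinate along the whole ground state. There $Q=0$ and $E'>0$, and the field equations give
$$
\phi'=E\left(1-\tfrac12\phi^2\right)-v\phi,\qquad v'=-\frac{\phi E'}{2n}.\tag{4.1}
$$
At a zero of $\phi'$ we would have $\phi^2<2$, and hence $\phi''=E'(1-k\phi^2)>0$. Since $\phi'>0$ in the infra-red, there is no first zero.

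We may therefore regard the ground-state velocities as functions $\mathbf u_0(\phi)$. We write $\beta(\phi)=E_0-u_0\phi$ for the value of $\phi'$, and define
$$
I_{\rm ct}=-\int d^{n+1}x\sqrt\gamma\;U(\alpha),\qquad U\equiv2nv_0+\phi E_0,\qquad -4k<\alpha\leq0 .\tag{4.2}
$$
This is a function of $A^2$ alone, the same for all states and all cutoffs. From (4.1) we get $dU/d\phi=E_0$. The derivatives of $Na^nU$ with respect to $(\log N,\log a,\phi)$ are thus the momenta of $\mathbf u_0$, and the constraint says that $U$ solves the HJ equation exactly.

On $\zeta=0$ one has $\alpha+4k=4x/n+O(x^2)$. The ground state approaches this curve fast, so $U$ has an asymptotic expansion in $\alpha+4k$ to all orders. For $n=2$ the HJ equation and the expansion are
$$
\tfrac38U^2-\tfrac12\alpha UU_\alpha-\tfrac12\alpha(\alpha+4)U_\alpha^2+2\alpha-10=0,\qquad U=6-(\alpha+1)+\tfrac14(\alpha+1)^2+\dots
$$
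Both agree with [6]. The function (4.2) thus resums the series found there, whether or not that series converges.

### 4.2 Renormalized on-shell action

Since $\pi_N'=\mathcal L$ and $\pi_N$ vanishes at the horizon, the reduced action equals $\pi_N$ at the cutoff. The covariant action (2.1) exceeds it by the horizon term $2(Na^n)'|_{r_h}=Q$. Per unit time and volume, $I+I_{\rm ct}$ is therefore
$$
\mathcal P(r)\equiv Q-\mathcal E(r),\qquad \mathcal E(r)\equiv Na^nU-\pi_N .
$$
We also introduce the subtracted vector momentum $\mathcal J\equiv Na^n(E-dU/d\phi)$.

Contracting the momenta of $\mathbf u$ with the velocities of any $\tilde{\mathbf u}$ at the same $\phi$ gives
$$
\tilde u\,\pi_N+\tilde v\,\pi_a+(\tilde E-\tilde u\phi)\,\pi_\phi=2Na^nB(\mathbf u,\tilde{\mathbf u}).\tag{4.3}
$$
In particular $(Na^nU)'=2Na^nB(\mathbf u,\mathbf u_0)$. Both $\mathbf u$ and $\mathbf u_0(\phi)$ satisfy the constraint, so $\pi_N'=Na^n[B(\mathbf u,\mathbf u)+B(\mathbf u_0,\mathbf u_0)]$. Subtracting, and applying (4.3) with $\tilde{\mathbf u}=\mathbf u_0$, we obtain two exact identities:
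$$
\mathcal E'(r)\ =\ -Na^nB(\mathbf u-\mathbf u_0,\mathbf u-\mathbf u_0)\ =\ -u_0\,\mathcal E(r)+nv_0\,\mathcal P(r)+\beta\mathcal J .\tag{4.4}
$$

On a deformed solution, $\mathbf u-\mathbf u_0$ is fast at equal $\tau$. It is also fast at equal $\phi$, because $\dot\phi$ is asymptotic to a nonzero multiple of $\tau^{-2}$. Since $Na^n=O(e^{2\tau})$, the middle expression in (4.4) is fast. Consequently $\mathcal E(r)$, $\mathcal P(r)$ and $\beta\mathcal J$ all have finite limits, which we call $\mathcal E$, $\mathcal P$ and $\mathcal A$. With $u_0\to n$ and $v_0\to1$, we find the renormalized action and the free energy density $\mathcal F$:
$$
\boxed{\ I_{\rm ren}=\mathcal P=-\mathcal F=\frac{Ts}2-\frac{\mathcal A}{2n},\qquad \mathcal A=\lim_{r\to\infty}\sqrt\gamma\;\beta(\phi)\left(E-\frac{dU}{d\phi}\right)\ }\tag{4.5}
$$

### 4.3 One-point functions

Let us vary the reduced on-shell action along a family of black branes. The Hamiltonian vanishes, so only the terms $\pi\,\delta(\text{field})$ at the two ends contribute. The horizon term is $-nQ\,\delta\log a_h=-T\delta s$. Including the counterterm gives
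$$
\delta\mathcal E(r)=\mathcal E(r)\,\delta\log N-n\mathcal P(r)\,\delta\log a-\mathcal J\,\delta\phi+T\delta s .\tag{4.6}
$$
This identifies $\mathcal E$ and $\mathcal P$ as the energy density and pressure conjugate to the frame fields, as in [8]. The limit of (4.4) is then the Ward identity $z\mathcal E-d_s\mathcal P=\mathcal A$.

Now take the normalized family at fixed $\tau$. Then $\delta\log a=0$, while $\delta\log N$ and $\delta\phi$ are fast and $\mathcal J=O(\tau^2)$. In the limit, (4.6) becomes the first law $d\mathcal E=T\,ds$. Appendix B shows that $\mathcal E\to0$ as $s\to0$, so
$$
\mathcal E=\int_0^sT\,d\tilde s,\qquad \mathcal E+\mathcal P=Ts .\tag{4.7}
$$

**Comparison with previous results.** In [6] the whole on-shell action is taken to be $\sqrt\gamma$ times a function of $\alpha$. This forces $Q=0$, and the result $\mathcal E=-\mathcal P$ found there is the $Q=0$ case of (4.5).

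The solutions $U+W$ of [6] contain one free constant, and they all share the same series. The series alone therefore does not select a subtraction. Our choice (4.2) fixes this freedom by giving the ground state zero energy. Unlike the counterterms of [4, 5], it contains neither the cutoff nor $\Lambda$.

## 5 The Equation of State

The two ends of the family are worked out in Appendix B. Restoring $\Lambda$, the result is
$$
\mathcal F\simeq-C_{\rm IR}\,\Lambda^{2n}\left(\frac T{\Lambda^n}\right)^{n+1}\quad(T\to0),\qquad
\mathcal F\simeq-C_{\rm UV}\,T^2\left(\log\frac T{\Lambda^n}\right)^{\frac{2n}{n-1}}\quad(T\to\infty),\tag{5.1}
$$
with positive constants. We now determine how these two regimes are joined.

### 5.1 A formula for the specific heat

Let $j=-\partial\log\kappa/\partial Y_h$ at fixed $\rho$. It obeys $\partial_\rho j=4kX(J+\dot J)$ with $j(0)=4kX_h$, so
$$
j=4kXJ+4k\int_0^\rho HJ\,d\tilde\rho .
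$$
Differentiate $Q=2na^{n+1}e^\sigma\kappa$ at fixed $\tau$ and let $\tau\to\infty$, where $J\to0$. This gives $d\log Q/dY_h=2\theta-j(\infty)$. Since $Q=Ts$ and $d\log s/dY_h=\theta$, we obtain
$$
\frac{d\mathcal P}{d\mathcal E}=\frac{d\log T}{d\log s}=1-\nu,\qquad \nu=\frac{4k}\theta\int_0^\infty HJ\,d\rho\ >0 .\tag{5.2}
$$
The sign follows from (3.3) and (3.5). Because $d(\mathcal E-\mathcal P)=\nu T\,ds$, every deformed brane in every dimension has $\mathcal E>\mathcal P$.

To bound $\nu$, write $J=\theta(\dot Y+\Psi)$. The function $\Psi$ is fast, and $L\Psi=-2H\kappa$ by (3.2). Put $\lambda=X_h^2$. Using $4k\int H\dot Y=2(1-b_h)$, we have
$$
\nu=2k-2k\lambda(4p_h-1)+4k\int_0^\infty H\Psi\,d\rho .\tag{5.3}
$$
Since $(w/\kappa)^{\displaystyle\cdot}=2p/\kappa$, the operator $-L/\kappa$ is symmetric. Its quadratic form is
$$
\mathcal Q(\psi)=\int_0^\infty\frac{w(\dot\psi+\psi)^2+M\psi^2}\kappa\,d\rho ,
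$$
which is positive by (3.3). Boundary terms vanish for functions that are regular at the horizon and fast together with their derivatives. For such functions the associated bilinear form satisfies $\mathcal Q(\psi,\Psi)=2\int H\psi$. Two applications of the Cauchy–Schwarz inequality then give, for any such $\psi\neq0$,
$$
\frac{2\left(\int H\psi\right)^2}{\mathcal Q(\psi)}\ \leq\ \int H\Psi\ \leq\ 2\int\frac{H^2\kappa}M .\tag{5.4}
$$
For the upper bound we used $\int M\Psi^2/\kappa\leq\mathcal Q(\Psi)=2\int H\Psi$.

### 5.2 A crossover for $z=2$ and $z=3$

For $n\leq3$, Appendix A shows that $X$ increases monotonically. Hence $q_h\leq q<1$ and $\frac12<H/X<1$. Since $(1-q)/q\leq\frac12$, we have $(H-X)\big(qH-(1-q)X\big)<0$. This can be written as
$$
qH^2\kappa\ <\ \kappa X\big(H-(1-q)X\big)\ =\ -\tfrac12\,\partial_\rho(X^2\kappa).
$$
Integrating gives $\int H^2\kappa<\lambda p_h/2q_h$. Together with (5.3) and (5.4), this bounds $\nu$ by horizon data alone:
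$$
\nu\ <\ 2k+2k\lambda\left(\frac{2p_h}{\mu\,q_h}-4p_h+1\right).\tag{5.5}
$$
Here $0<\lambda<1$, $p_h>\frac12$, $q_h=1-k+k\lambda$ and $p_h+4k\lambda p_h^2=1+k$.

**The case $z=2$.** Now $\mu=\frac56$, and the bracket in (5.5) is negative when
$$
p_h>p_*\equiv\frac{5(3+\lambda)}{4(3+5\lambda)} .
$$
This is equivalent to $p_*+\lambda p_*^2<\frac54$, which reduces to $5(3+\lambda)^2<16(3+5\lambda)$. The last inequality holds for all $0<\lambda<1$. So $\nu<\frac12$, and at every temperature
$$
\boxed{\ \frac12<\frac{d\mathcal P}{d\mathcal E}<1,\qquad \mathcal P<\mathcal E<2\mathcal P\qquad(z=d_s=2)\ }\tag{5.6}
$$
By (5.1), neither constant can be improved.

**The case $z=3$.** Now $\mu=\frac23$, and (5.5) gives $\nu<1$ provided that
$$
2\lambda p_h(1-4\lambda)\leq(1-2\lambda)(2+\lambda).
$$
For $\lambda<\frac14$ the left side is at most $\frac16$, while the right side exceeds $1$. For $\lambda\geq\frac14$ the left side is at most $\lambda(1-4\lambda)$, which lies below the right side by $2(1-\lambda)^2$.

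In both cases $T(s)$ has a positive derivative and ranges over $(0,\infty)$. There is exactly one black brane at each temperature, and its specific heat is positive and finite. Its free energy $-\int s\,dT$ lies below that of the ground state. The two regimes in (5.1) are therefore joined without a phase transition.

### 5.3 A first-order transition at large $z$

We now use the lower bound in (5.4). Take $\psi=e^{-\rho}\eta(\rho)$, where $\eta=1$ for $\rho\leq R$ and $\eta$ falls linearly to zero at $R+1$. The resulting lower bound $\nu_-(k,Y_h)$ on $\nu$ involves only a bounded range of $\rho$. For small $Y_h$ it therefore extends continuously to $k=\frac12$, where (2.4) is still regular.

Set $k=\frac12$ and let $Y_h\to0$. Then $p_h\to\frac32$, $M\to1$ and $\kappa\to\frac32e^{-\rho}$, so $\mathcal Q(\psi)\to\frac23+O(e^{-R})$. Also $X\leq X_he^{\rho/2}$, by (3.3) and continuity in $k$. Hence
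$$
\int H\psi=X_h+\int Xe^{-\rho}\,\dot\eta=X_h\left(1+O(e^{-R/2})\right).
$$
Inserting these into (5.3) gives
$$
\lim_{Y_h\to0}\frac{\nu_-(\frac12,Y_h)-1}\lambda=-5+6+O(e^{-R/2}).
$$
We can thus fix $R$, and then $Y_h<1$, such that $\nu_-(\frac12,Y_h)>1$. By continuity in $k$, this $Y_h$ has $\nu>1$ for all sufficiently large $n$. The corresponding brane has negative specific heat.

For these $n$ the function $\mathcal E(s)$ is not convex, while its slope $T$ still runs from $0$ to $\infty$. Its convex envelope must contain a straight segment. At the temperature given by the slope of that segment, two branes of different entropy both minimize $\mathcal E-Ts$. This is a first-order phase transition.

## 6 Conclusion

For every $z=d_s\geq2$, a single function of $A^2$ renormalizes the massive-vector model on its ground state and on all of its deformed black branes. These branes form one family, labelled by the entropy. For $z=2$ this establishes the crossover anticipated in [6], with the high-temperature law $T^2$ corrected by a factor $\log^4T$ and with the sharp bounds (5.6). The smoothness of the crossover depends on the dimension, since it gives way to a first-order transition at large $z$.

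We have not located the dimension at which the transition first appears. Our statements about phases also compare only static, homogeneous and isotropic solutions. Position-dependent sources would require derivative counterterms, and the function $U$ is a natural starting point for constructing them with the recursion of [9].

## A Inequalities

**The upper boundary of $\mathcal R$.** On $S=\frac32x^2$ we need $\dot S+6xyS<0$. Equation (2.6) with $wb=p-\kappa$ gives
$$
wb\,(\dot S+6xyS)=-\kappa\,(1-S^2+6xyS)+S\left[-\tfrac23+\tfrac12x^2(1-3x)+yS(1+2x+2pS)+6pxy\right].
$$
The first term is non-positive. For $x,y\geq0$ with $x+y\leq\frac12$, the last three terms in the bracket are at most $\frac2{243}$, $\frac1{36}\cdot\frac{25}8$ and $\frac9{16}$. Their sum is below $0.66$, so the bracket is negative.

**The bound on $M$.** Write $\xi=X/Y=1+S$, so that $M=1-8y\xi(p\xi-1)$. On orbits of types (a) and (c), $x\leq0$ implies $\xi<1$, and then $M\geq1$. For $x>0$ we have $\xi<1+\frac32x^2$, so
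$$
\xi(p\xi-1)<x\left(1+\tfrac32x+3x^2+\tfrac94x^3+\tfrac94x^4\right)<\frac x{(1-x)^2}.
$$
Finally, $8x(k-x)/(1-x)^2\leq2k^2/(1-k)$ is equivalent to $\big(k-(2-k)x\big)^2\geq0$. Thus $M\geq\mu$.

**The bound on $H$.** Differentiating $wH=2pX-Y$ gives
$$
w\dot H=2p(X-2H)+2qwH-(1+4kXY)\dot Y .\tag{A.1}
$$
Suppose $\dot Y<0$. At the horizon (A.1) gives $H>X/2$. At a point where $H=X/2$ it gives
$$
w\,\partial_\rho\left(H-\tfrac12X\right)=\left(q-\tfrac14\right)wX-(1+4kXY)\dot Y>0 ,
$$
so no first such point exists. Once $\dot Y\geq0$ we have $\xi\geq1$, $p>1$ and $w<p/b$. Then $H/X=(2p-1/\xi)/w>b>\frac12$.

**Monotonicity of $X$ for $n\leq3$.** The second equation in (3.2) reads
$$
w\ddot X+(2p-w)\dot X=M\dot Y+2H\kappa .
$$
Let $D=M\dot Y+2X\kappa$. At the horizon $4p\dot X=D$, and at a zero of $\dot X$ we have $w\ddot X=D$. It suffices to show that $D>0$ at such points. This is clear if $S\geq0$, so let $S<0$.

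Put $m=p\xi$. At both kinds of point $w\xi=2m-1\geq0$, and therefore
$$
\xi\kappa=m-b(2m-1)\geq m-(1-x)(2m-1),\qquad M=1+\frac{8y\,m(1-m)}p\leq1+\frac{2y}p .
$$
These estimates combine to give
$$
\frac{pD}Y\ \geq\ 4x^2m+|S|\left(1-2k+x-2x^2\right).
$$
For $x\geq0$ the right side is positive. For $x<0$ we have $|S|=1-m/p<\frac12\leq m$. The right side is then at least $|S|(1-2k+x+2x^2)\geq|S|\left(\frac1n-\frac18\right)>0$.

## B The Two Ends of the Family

From (2.7), the temperature is $T=\frac n{2\pi}\,p_h\,e^{\tau_h/n+\sigma_h}$.

**Low temperature.** As $Y_h\to0$, the solution converges on bounded ranges of $\rho$ to AdS–Schwarzschild, which lies in the stable manifold of the AdS saddle. The orbit therefore spends a diverging time near the saddle and leaves along its unstable manifold, which is the ground state. Thus $\tau_h\to-\infty$, and the normalized solution converges to the ground state at each fixed $\tau$. By (2.8), the coefficient in the fast bound on their difference tends to zero. Integrating (4.4) outward from a fixed $\tau$ then gives $\mathcal E\to0$.

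On bounded ranges of $\rho$, the ratio $S$ converges to a solution of (2.6) with $x=k$. That solution has $S\geq-1>S_-$, so it tends to $S_+$. After a bounded time, $Y$ thus grows exponentially until it reaches any fixed small value $\epsilon$. The contribution of this whole stretch to $\int2kX^2d\rho$ is $O(\epsilon^2)+o(1)$, and the same bound holds on the ground state. Letting $\epsilon\to0$ shows that $\sigma_h\to\sigma_0(-\infty)$, which is finite. Hence $T/s^{1/n}$ has a positive limit.

**High temperature.** Fix $\rho_1$ large enough that (2.8) applies beyond it to the orbit with $Y_h=Y_c$. As $Y_h\to Y_c$ from below, $\chi(\rho_1)\to0^+$, so $\tau_h\to\infty$. Moreover,
$$
\sigma_h-\sigma_0(\tau_h)=-2k\int_0^\infty\left[X(\rho)^2-X_0(\tau_h+\rho)^2\right]d\rho .
$$
By (2.8) the integrand is bounded by $Ce^{-\rho}$, uniformly in $Y_h$ near $Y_c$. The integral has a finite limit by dominated convergence. Using (2.9) and $\frac1n+2k=1$, we get
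$$
\log T=\tau_h-\frac1k\log\tau_h+\text{const}+o(1).
$$
Thus $s/\big(T(\log T)^{1/k}\big)$ has a positive limit. Inserting the two limits into (4.7) yields (5.1).
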